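\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Op}{{\rm Op}_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[The Maxwell Dirichlet-to-Neumann map]{A short proof of the semiclassical
approximation of the Maxwell Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vodev's approximation of the Maxwell
Dirichlet-to-Neumann map by a semiclassical pseudodifferential operator, in a
larger range of frequencies. No eikonal or transport equation is solved: we insert
a plane wave with frozen coefficients in a stationary formula. We also find how the
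correction term depends on the coefficients. Contrary to one clause of the original
statement, it involves the gradient of the permeability.

\medskip
\noindent
Key words: Maxwell equation, Dirichlet-to-Neumann map, variational principle.
\end{abstract}

\maketitle

\section{Introduction}

We study the boundary value problem
\begin{equation}\label{maxwell}
\left\{
\begin{array}{ll}
\nabla\times E=i\lambda\mu H&\mbox{in }\Omega,\\
\nabla\times H=-i\lambda\varepsilon E&\mbox{in }\Omega,\\
\nu\times E=f&\mbox{on }\Gamma,
\end{array}
\right.
\end{equation}
in a bounded domain $\Omega\subset\mathbb{R}^3$ with smooth boundary $\Gamma$ and
inner unit normal $\nu$. The coefficients
$\varepsilon,\mu\in C^\infty(\overline\Omega)$ are scalar and strictly positive,
and $\lambda\in\mathbb{C}\setminus\mathbb{R}$. Put
$$h=\max\{|{\rm Re}\,\lambda|,|{\rm Im}\,\lambda|\}^{-1},\qquad z=h\lambda,\qquad
\theta=|{\rm Im}\,z|\le1,$$
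$$n=\varepsilon\mu,\qquad p=\nabla\log\varepsilon,\qquad q=\nabla\log\mu,\qquad
n_0=n|_\Gamma,\qquad \mu_0=\mu|_\Gamma.$$
Vectors are columns, and $\langle a,b\rangle=a^\top b$ is bilinear. The space
$\cH_s=H^s(\Gamma;\mathbb{C}^3)$ carries the norm
$\|(1-h^2\Delta_\Gamma)^{s/2}f\|_{L^2}$, and $\cH_s^t$ is its subspace of tangent
fields. For $f\in\cH_1^t$ the Lax--Milgram lemma gives a unique solution
$E,H\in L^2$ of \eqref{maxwell}. The Dirichlet-to-Neumann map
$$\cN(\lambda)f=\nu\times H|_\Gamma$$
is then continuous from $\cH_1^t$ to $\cH_{-1/2}$.

For $(x',\xi')\in T^*\Gamma$, let $\beta\in\mathbb{R}^3$ be the tangent vector that
the Euclidean metric associates with $\xi'$, and let $r_0=|\beta|^2$. Define
$$\rho=\sqrt{z^2n_0-r_0},\quad{\rm Im}\,\rho>0,\qquad
m=(z\mu_0)^{-1}\left(\rho I+\rho^{-1}\beta\beta^\top\right).$$
For $\xi'\ne0$ set $\omega=\beta/|\beta|$ and $\tau=\nu\times\omega$. Finally, fix
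$\phi\in C_0^\infty((-1,1))$ with $\phi=1$ on $[-1/2,1/2]$. We will prove

\begin{Theorem}\label{main}
If $\theta\ge h^{1/2}$ and $f\in\cH_1^t$, then
\begin{equation}\label{est}
\left\|\cN(\lambda)f-\Op(m+h\widetilde m)(\nu\times f)\right\|_{\cH_0}
\lesssim h\theta^{-5/2}\|f\|_{\cH_{-1}},
\end{equation}
where
\begin{equation}\label{mtilde}
\begin{gathered}
\widetilde m=(z\mu_0)^{-1}(1-\phi(r_0))(m_\Gamma+m_q),\\
m_q=\Big(\langle q,\tau\rangle\omega
-\frac12\langle q,\omega+i\nu\rangle\tau\Big)\tau^\top.
\end{gathered}
\end{equation}
The matrix $m_\Gamma\in C^\infty(T^*\Gamma\setminus0)$ is homogeneous of degree
zero in $\xi'$ and does not depend on $h$, $z$, $\varepsilon$ or $\mu$. In
particular, $\widetilde m$ is independent of $h$ and lies in $S^0_{0,1}$ uniformly
in $z$, while $\mu_0\widetilde m$ is independent of $\varepsilon$ and depends on
$\mu$ only through $\nabla\log\mu$ on $\Gamma$.
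\end{Theorem}

The classes $S^k_{0,1}$ and the quantization $\Op$ are recalled in Section 2.

\begin{corol}\label{cor}
If $\theta\ge h^{1/2}$ and $f\in\cH_1^t$, then
$\|\cN(\lambda)f\|_{\cH_0}\lesssim\theta^{-1/2}\|f\|_{\cH_1}$.
\end{corol}

The estimate \eqref{est} and the corollary are due to Vodev
\cite[Theorem 1.1 and Corollary 1.2]{V2}, in the smaller range
$\theta\ge h^{2/5-\epsilon}$. Theorem \ref{main} contains all of his theorem except
for one clause, namely that $\mu_0\widetilde m$ is entirely independent of $\mu$.
By \eqref{mtilde} this holds among permeabilities with $\nabla\mu=0$ on $\Gamma$.
In general it is false, and \eqref{mtilde} gives as much of it as is true:

\begin{prop}\label{sharp}
Two pairs $(\varepsilon_1,\mu_1)$ and $(\varepsilon_2,\mu_2)$ admit symbols
$\widetilde m$ that satisfy \eqref{est} and have the same product
$\mu_0\widetilde m$ if and only if
\begin{equation}\label{sameq}
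\nabla\log\mu_1=\nabla\log\mu_2\quad\mbox{on }\Gamma.
\end{equation}
\end{prop}

Section 5 also contains an explicit counterexample to the clause, which does not
rely on Theorem \ref{main}. In \cite{V2} the derivatives of $\mu$ are lost in
formula (4.16), where $\mu_0$ stands in place of $\mu$, and in the proof of
Lemma 4.4, where the factor $\mu_0^{-1}$ of $b_{0,0}$ has to be differentiated. The
clause is used in \cite[Section 5]{V2}, on transmission eigenvalues, to cancel the
correction terms of two media. That cancellation is valid if \eqref{sameq} is
added to the hypotheses.

The proof in \cite{V2} extends the method developed in \cite{V1} for the Helmholtz
equation, and its parametrix was later used in \cite{P}. One solves an eikonal
equation and a doubly indexed system of transport equations to high order, in a
layer of width $\min\{1,|\rho|^3\}$, and follows by induction the singularity of
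each coefficient at $\rho=0$. A separate estimate for boundary traces then controls
the error. A reduction to the scalar results of \cite{V1} is proposed in
\cite{CPR}.

We need none of these steps. Our approximate solution $K$ is, up to an explicit
smooth factor, the plane wave with coefficients frozen on $\Gamma$. If $R$ is its
residual and $G$ is the resolvent, Green's formula expresses $\cN(\lambda)$ exactly
as the boundary value given by $K$, corrected by $K^\top R$ and $R^\top GR$ (see
\eqref{kato}). For bounded $\xi'$, the sizes of $K$ and $R$ are $\theta^{-3/4}$ and
$h\theta^{-7/4}$, whose product is the right-hand side of \eqref{est}. The spectral
theorem gives $G=\cO(\theta^{-1})$, so $R^\top GR=\cO(h^2\theta^{-9/2})$, which is
no larger. For large $\xi'$, the principal symbol of $K^\top R$ supplies $m_q$.

The ingredients have the following origins. The identity \eqref{kato} is a boundary
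version of Kato's identity \cite{Ka} for Kohn's variational principle \cite{Ko}.
Our amplitude is the leading amplitude of \cite{V2}. A parametrix with a frozen
phase and no transport equations was used by Vodev \cite{V3} for the Helmholtz
equation with rough coefficients, at the price of a weaker approximation. The
replacement of \eqref{maxwell} by an elliptic system is classical (see \cite{L},
and \cite{OSWZ} for a recent semiclassical use). At a fixed frequency, the boundary
map is known to determine the derivatives of the coefficients on $\Gamma$
\cite{JM}.

\section{Preliminaries}

From now on $h^{1/2}\le\theta\le1$ and $D=-i\partial$. All bounds are uniform in
$h$, $z$ and the variable $t$ introduced below. Either $|{\rm Im}\,z^2|=2\theta$,
or ${\rm Re}\,z^2\le0$ and $|z|\ge1$. Hence
\begin{equation}\label{dist}
{\rm dist}(z^2,[0,\infty))\ge\theta,\qquad
{\rm dist}(\rho^2,[0,\infty))\ge n_0\theta.
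\end{equation}

Let $x_1$ be the distance to $\Gamma$. In a fixed thin collar $0\le x_1\le\delta$,
let $x'=(x_2,x_3)$ be local coordinates of the nearest boundary point. The vectors
$\gamma_k=\nabla x_k$, $k=2,3$, are orthogonal to $\nu=\nabla x_1$, and
\begin{equation}\label{coord}
\nabla=\nu\partial_{x_1}+\sum_{k=2}^3\gamma_k\partial_{x_k},\qquad
-\Delta=D_{x_1}^2+r(x,D_{x'})+Q_0.
\end{equation}
Here $r(x,\xi')=|\xi_2\gamma_2+\xi_3\gamma_3|^2$ and $Q_0$ is of first order. On
$\Gamma$ we have $\beta=\xi_2\gamma_2+\xi_3\gamma_3$, and we write
$\nabla_\Gamma=\sum\gamma_k\partial_{x_k}$ and
$\dv_\Gamma u=\sum\langle\gamma_k,\partial_{x_k}u\rangle$.

Fields in the collar will be regarded as functions of $t=x_1/h$ and measured in
$X_s=L^2((0,\delta/h),dt;\cH_s)$. We use the pairing
$$(U,V)=h^{-1}\int_\Omega\langle U,V\rangle.$$
If $U$ is supported in the collar, it equals
$\int_0^{\delta/h}\int_\Gamma J\langle U,V\rangle\,dt$, where the Jacobian $J(x)$
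is smooth, positive and equal to $1$ on $\Gamma$. So it identifies $X_{-s}$ with
the dual of $X_s$, with uniformly equivalent norms.

Fix, independently of $\varepsilon$ and $\mu$, a finite atlas of $\Gamma$, a
subordinate partition of unity $\{\chi\}$, and in each chart a cutoff
$\widetilde\chi$ equal to $1$ near ${\rm supp}\,\chi$. We set
$\Op(b)=\sum\widetilde\chi\,b(x',hD)\chi$, where
$$b(x',hD)u=(2\pi h)^{-2}\iint e^{i\langle x'-y',\xi'\rangle/h}
b(x',\xi')u(y')\,dy'd\xi'.$$
(The phase in \cite{V2} has the opposite sign. As $m$ is even in $\xi'$, this only
replaces $\widetilde m(x',\xi')$ by $\widetilde m(x',-\xi')$.) Note that
$\Op(1)=I$ and $\Op(i\beta^\top)=h\dv_\Gamma$, and that $\Op(cb)=c\,\Op(b)$ if
$c=c(x')$. We separate low and high frequencies by means of $\eta=\phi(r_0/C_0)$,
where $C_0=8\max n_0$.

Consider low frequencies first. For a symbol in a chart, write $b=\cO_\theta(M)$ if
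$$|\partial^\alpha_{x',\xi'}b|\le
C_{\alpha,N}M\theta^{-|\alpha|}\langle\xi'\rangle^{-N}
\quad\mbox{for all }\alpha,N.$$
A cutoff in $x'$ to a compact subset of the chart is understood.

\begin{lemma}\label{cv}
Let $b=\cO_\theta(M)$ and $g\in C_0^\infty(\mathbb{R}^2)$. Between any two
semiclassical Sobolev spaces, $b(x',hD)$ has norm $\cO(M)$ and $[b(x',hD),g]$ has
norm $\cO(h\theta^{-1}M)$.
\end{lemma}

\begin{proof}
The Calder\'on--Vaillancourt theorem \cite{CV} bounds the $L^2$ norm of $c(x',D)$
by the suprema of finitely many derivatives of $c$. Apply it to
$c(x',\xi')=b(h^{1/2}x',h^{1/2}\xi')$, for which $c(x',D)$ is unitarily equivalent
to $b(x',hD)$. Since $\theta\ge h^{1/2}$, we get the bound in $L^2$. The Sobolev
bounds follow because the symbol of $(hD)^\alpha b(x',hD)\langle hD\rangle^N$ is
again $\cO_\theta(M)$. The commutator has the symbol
$$(2\pi)^{-2}\int e^{i\langle x',\zeta\rangle}
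\big(b(x',\xi'+h\zeta)-b(x',\xi')\big)\widehat g(\zeta)\,d\zeta,$$
which is $\cO_\theta(h\theta^{-1}M)$ by the mean value theorem and the rapid decay
of $\widehat g$.
\end{proof}

The next lemma is all that we need to know about the region where $\rho$ is small.

\begin{lemma}\label{low}
Let $M(t)=(\theta^{1/2}+\theta t)^{-1}$, so that
$\|M\|_{L^2(0,\infty)}=\theta^{-3/4}$. For $t\ge0$ and integers $j\ge0$, $l\ge-1$,
$$\eta\,t^j\rho^le^{it\rho}=\cO_\theta\big(\theta^{-j}M(t)\big).$$
\end{lemma}

\begin{proof}
Let $c=\frac12\min n_0$ and $(x',\xi')\in{\rm supp}\,\eta$. By \eqref{dist}, the
root $\varrho=\sqrt\zeta$ with ${\rm Im}\,\varrho>0$ is holomorphic on the disc
$|\zeta-\rho^2|\le c\theta$, and there
$$c\theta\le|\varrho^2-({\rm Re}\,\varrho)^2|\le2|\varrho|\,{\rm Im}\,\varrho.$$
Thus $\theta^{1/2}\lesssim|\varrho|\lesssim1$ and
$\theta t\lesssim|\varrho|\,t\,{\rm Im}\,\varrho$, which gives
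$$(\theta^{1/2}+\theta t)(\theta t)^j|\varrho|^le^{-t\,{\rm Im}\,\varrho}
\lesssim|\varrho|^{1+j+l}\lesssim1.$$
By Cauchy's inequalities, the $k$-th derivative of
$\zeta\mapsto t^j\varrho^le^{it\varrho}$ at $\rho^2$ is $\cO(\theta^{-j-k}M(t))$.
Since $\rho^2=z^2n_0-r_0$ has bounded derivatives on ${\rm supp}\,\eta$, the chain
rule finishes the proof.
\end{proof}

At high frequencies the ordinary calculus suffices. As in \cite{V2}, $S^k_{0,1}$ is
defined by
$|\partial_{x'}^\alpha\partial_{\xi'}^{\alpha'}b|
\le C_{\alpha,\alpha'}\langle\xi'\rangle^{k-|\alpha'|}$.
Let $\Psi^k$ be the corresponding class of $h$-pseudodifferential operators on
$\Gamma$. We use the following facts (see \cite[Chapters 9 and 14]{Z}). Operators
in $\Psi^k$ are bounded from $\cH_s$ to $\cH_{s-k}$. Modulo terms of one order
less, the symbol of a product is the product of the symbols, and the symbol of
$\Op(b)^\top$ is $b(x',-\xi')^\top$. For a scalar function $g(x')$, the symbol of
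$h^{-1}[\Op(b),g]\in\Psi^{k-1}$ is $\langle\nabla_{\xi'}b,D_{x'}g\rangle$ in the
same sense.

Let $\cP^k$ denote the families $B(t)$, $t\ge0$, such that $t^jB(t)$ is bounded in
$\Psi^{k-j}$ for every integer $j\ge0$. We use the same notation for symbols. The
rules for products and transposes carry over to $\cP^k$, since $t^j$ is a scalar
factor.

\begin{lemma}\label{high}
If $B\in\cP^k$ has symbol $b$ modulo $\cP^{k-1}$, then $\int_0^\infty B\,dt$
belongs to $\Psi^{k-1}$ and has symbol $\int_0^\infty b\,dt$ modulo
$S^{k-2}_{0,1}$. Moreover, $\|Bu\|_{X_s}\lesssim\|u\|_{\cH_{s+k-1/2}}$ for every
$s$.
\end{lemma}

\begin{proof}
Taking $j=0$ and $j=2$ in the definition, we see that the symbol estimates hold
with the extra factor $(1+t\langle\xi'\rangle)^{-2}$, whose integral is
$\langle\xi'\rangle^{-1}$. The bounds for the kernel off the diagonal hold with the
factor $(1+t)^{-2}$. This proves the first assertion. Applied to
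$B^*(1-h^2\Delta_\Gamma)^sB\in\cP^{2s+2k}$, it gives the second.
\end{proof}

On ${\rm supp}(1-\eta)$ the function $\rho$ is a symbol of order $1$ with
${\rm Im}\,\rho\ge|\beta|/2$, and $\rho-i|\beta|=z^2n_0/(\rho+i|\beta|)$ is of
order $-1$. Therefore
\begin{equation}\label{freeze}
(1-\eta)e^{it\rho}\in\cP^0,\qquad
(1-\eta)\big(e^{it\rho}-e^{-t|\beta|}\big)\in\cP^{-2}.
\end{equation}
Multiplication by $x_1=ht$ maps $\cP^k$ into $\cP^{k-1}$. So, in computing a symbol
modulo terms of one order less, we may replace $\rho$ by $i|\beta|$ and set $x_1=0$
in all smooth coefficients.

\section{A priori estimates}

We replace \eqref{maxwell} by the elliptic system $LE=0$, where
$L=\varepsilon(h^2A-z^2)$ and
$$AE=\varepsilon^{-1}\nabla\times(\mu^{-1}\nabla\times E)
-\nabla\big(\varepsilon^{-2}\mu^{-1}\dv(\varepsilon E)\big).$$
The weights are chosen so that the principal part is scalar:
\begin{equation}\label{L}
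\begin{gathered}
\mu L=-h^2\Delta-z^2n+h^2Q,\\
QE=-q\times(\nabla\times E)-\nabla\langle p,E\rangle
+(\dv E+\langle p,E\rangle)(p+q).
\end{gathered}
\end{equation}
Define the tangent field $TE=-h\mu_0^{-1}\nu\times(\nabla\times E)|_\Gamma$. If
$E,F\in H^2(\Omega)$ and $\dv(\varepsilon E)=\dv(\varepsilon F)=0$ on $\Gamma$,
integration by parts gives
\begin{equation}\label{green}
(LE,F)-(E,LF)=\int_\Gamma\big(\langle TE,F\rangle-\langle E,TF\rangle\big).
\end{equation}

We will use the classical regularity theorem for the curl and the divergence
\cite[Corollary 2.15]{ABDG}. It says that a field $V\in L^2(\Omega)$ belongs to
$H^k(\Omega)$, $k=1,2$, if $\nabla\times V$ and $\dv V$ belong to $H^{k-1}(\Omega)$
and one of $\nu\times V$, $\langle\nu,V\rangle$ vanishes on $\Gamma$.

\begin{Theorem}\label{res}
The operator $L$ has a right inverse $G:L^2(\Omega)\to H^2(\Omega)$ such that
$\nu\times GV=0$ and $\dv(\varepsilon GV)=0$ on $\Gamma$. For $U,V\in L^2$
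supported in the collar,
\begin{equation}\label{G}
|(U,GV)|\lesssim\theta^{-1}\|U\|_{X_{-3/2}}\|V\|_{X_{-1/2}}.
\end{equation}
\end{Theorem}

\begin{proof}
Realize $A$ as the non-negative self-adjoint operator in
$L^2(\Omega,\varepsilon\,dx)$ given by the closed form
$$\int_\Omega\mu^{-1}|\nabla\times E|^2
+\varepsilon^{-2}\mu^{-1}|\dv(\varepsilon E)|^2,\qquad\nu\times E|_\Gamma=0.$$
The form domain lies in $H^1$ by the regularity theorem. We recall why
$D(A)\subset H^2$. Let $E\in D(A)$ and
$g=\varepsilon^{-2}\mu^{-1}\dv(\varepsilon E)$. Testing against gradients gives
$$\int_\Omega g\dv(\varepsilon\nabla\varphi)
=\int_\Omega\varepsilon\langle AE,\nabla\varphi\rangle,\qquad
\varphi\in H^2\cap H_0^1.$$
The solution $g_1\in H^1_0$ of $\dv(\varepsilon\nabla g_1)=-\dv(\varepsilon AE)$
satisfies the same identities, and $\dv(\varepsilon\nabla\varphi)$ ranges over all
of $L^2$. Hence $g=g_1\in H_0^1$. It follows that $\dv E\in H^1$ and that the curl
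of $\nabla\times E$ is in $L^2$. As $\nabla\times E$ has zero divergence and zero
normal trace, the regularity theorem gives first $\nabla\times E\in H^1$ and then
$E\in H^2$.

By the closed graph theorem, $\|E\|_{H^2}\lesssim\|AE\|_{L^2}+\|E\|_{L^2}$ on
$D(A)$; here no parameter is present. Put $G=(h^2A-z^2)^{-1}\varepsilon^{-1}$. By
\eqref{dist} and the spectral theorem,
$$\sum_{|\alpha|\le2}\|(h\partial)^\alpha GV\|_{L^2}
\lesssim\|h^2AGV\|_{L^2}+\|GV\|_{L^2}\lesssim\theta^{-1}\|V\|_{L^2}.$$
In particular, $G$ followed by restriction to the collar is
$\cO(\theta^{-1}):X_0\to X_2$. By \eqref{green} we have $(U,GV)=(GU,V)$, so it is
also $\cO(\theta^{-1}):X_{-2}\to X_0$. Interpolation gives the same bound from
$X_{-1/2}$ to $X_{3/2}$, which is \eqref{G}.
\end{proof}

\begin{prop}\label{stat}
Let $K$ map smooth tangent fields $u$ on $\Gamma$ to smooth fields on
$\overline\Omega$, in such a way that
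\begin{equation}\label{bc}
\nu\times Ku=\nu\times u,\qquad\dv(\varepsilon Ku)=0\qquad\mbox{on }\Gamma,
\end{equation}
and let $R=LK$. If $f$ and $v$ are smooth tangent fields and $u=\nu\times f$, then
\begin{equation}\label{kato}
\int_\Gamma\langle iz\cN(\lambda)f-TKu,v\rangle=-(Ru,Kv)+(Ru,GRv).
\end{equation}
\end{prop}

\begin{proof}
The operator $P=K-GR$ satisfies $LP=0$ and \eqref{bc}. Taking the divergence of
$LPu=0$, we see that $g=\varepsilon^{-2}\mu^{-1}\dv(\varepsilon Pu)\in H_0^1$
solves $-h^2\dv(\varepsilon\nabla g)=z^2\varepsilon^2\mu g$. Since
$z^2\notin[0,\infty)$, this forces $g=0$. Therefore $E=-Pu$ and
$H=(i\lambda\mu)^{-1}\nabla\times E$ solve \eqref{maxwell}, and
$$iz\cN(\lambda)f=TPu=TKu-TGRu.$$
Now \eqref{green}, applied to $GRu$ and $Pv$, reads
$\int_\Gamma\langle TGRu,v\rangle=(Ru,Pv)$. This is \eqref{kato}.
\end{proof}

\section{Parametrix construction}

Let $\Pi=I-\nu\nu^\top$ be the tangential projection. The frozen plane wave is
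$$w=e^{it\rho}a,\qquad a=\Pi-\rho^{-1}\nu\beta^\top.$$
It satisfies $D_tw=\rho w$ and $(\rho\nu+\beta)^\top a=0$. With $t=x_1/h$ we define
\begin{equation}\label{K}
Ku=W\Op(w)u,\qquad W=\phi(x_1/\delta)\big(I-x_1\nu\kappa^\top\big),
\end{equation}
where $\kappa=p|_\Gamma+(\dv_\Gamma\nu)\nu$. The term with $\kappa$ serves only to
make the second condition in \eqref{bc} exact. This is the whole construction, and
it remains to evaluate the terms in \eqref{kato}.

Call a function \emph{geometric} if it is determined by $\Omega$, the atlas and the
cutoffs $\chi,\widetilde\chi$. When we quantize a function homogeneous in $\xi'$,
the factor $1-\phi(r_0)$ is understood.

\begin{lemma}\label{bdry}
The operator $K$ satisfies \eqref{bc}. There is a geometric matrix $m_1$,
homogeneous of degree zero, such that for tangent $u$
$$\big\|TKu-iz\Op(m)u-ih\mu_0^{-1}\Op(m_1)u\big\|_{\cH_0}
\lesssim h\theta^{-3/2}\|u\|_{\cH_{-1}}.$$
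\end{lemma}

\begin{proof}
Let $E=Ku$ and $E_\nu=-\Op(\rho^{-1}\beta^\top)u$. On $\Gamma$ we have
$$E=u+E_\nu\nu,\qquad
\partial_{x_1}E=ih^{-1}\Pi\,\Op(\rho)u
-\big(\dv_\Gamma u+\langle\kappa,E\rangle\big)\nu.$$
Hence, by \eqref{coord},
$$\dv E=\langle\nu,\partial_{x_1}E\rangle+\dv_\Gamma u+E_\nu\dv_\Gamma\nu
=-\langle p,E\rangle,$$
which proves \eqref{bc}. Again by \eqref{coord},
$$-\nu\times(\nabla\times E)=\Pi\,\partial_{x_1}E-\nabla_\Gamma E_\nu
+{\mathcal C}u,\qquad{\mathcal C}=\sum_{k=2}^3\gamma_k(\partial_{x_k}\nu)^\top.$$
Since $\nu^\top u=0$, we obtain
\begin{align*}
\mu_0\big(TK-iz\Op(m)\big)u={}&i\nu[\Op(\rho),\nu^\top]u\\
&+\big(h\nabla_\Gamma\Op(\rho^{-1}\beta^\top)
-i\Op(\rho^{-1}\beta\beta^\top)\big)u+h{\mathcal C}u.
\end{align*}
The second operator on the right is the sum over the charts of $h\,c(x',hD)\chi$,
where $c=\nabla_\Gamma(\widetilde\chi\rho^{-1}\beta^\top)$. Split $\rho^{\pm1}$ by
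means of $\eta$. By Lemma \ref{low} with $t=0$ we have
$\eta\rho^{\pm1}=\cO_\theta(\theta^{-1/2})$, so these parts contribute
$\cO(h\theta^{-3/2})$ by Lemma \ref{cv}. What remains is $h$ times an operator in
$\Psi^0$. Modulo $S^{-1}_{0,1}$, its symbol is found by replacing $\rho$ with
$i|\beta|$. It is therefore geometric and homogeneous of degree zero, and we call
it $im_1$.
\end{proof}

Next we compute $R=LK$. In one chart put $\widetilde W=\widetilde\chi W$. By
\eqref{coord} and \eqref{L},
$$\mu L\widetilde W=\widetilde W\big(D_t^2+r(x,hD_{x'})-z^2n\big)
+h^2\widetilde Q(x,D_{x_1},D_{x'}),$$
where
$$\widetilde Q=\widetilde WQ_0-[\Delta,\widetilde W]+Q\widetilde W$$
is a first order operator independent of $h$ and $z$. Let $\sigma(x,\xi_1,\xi')$ be
its principal symbol. Since $D_t^2w=(z^2n_0-r_0)w$, the chart contributes
$h\mu^{-1}b(t,x',hD)\chi$ to $R$, with
\begin{equation}\label{b}
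\begin{split}
b={}&\widetilde W\Big(t\,\frac{r-r_0-z^2(n-n_0)}{x_1}
+\langle\nabla_{\xi'}r,D_{x'}\rangle\Big)w+\sigma(x,\rho,\xi')w\\
&+h\big(\widetilde Wr(x,D_{x'})+\widetilde Q(x,0,D_{x'})\big)w.
\end{split}
\end{equation}
The quotient here is smooth in $x$ and polynomial in $\xi'$. Write
$K=K^\flat+K^\sharp$ and $R=R^\flat+R^\sharp$ according to the splitting
$w=\eta w+(1-\eta)w$. Formula \eqref{b} holds for each part, because $\eta$ does
not depend on $t$.

\begin{lemma}\label{sizes}
We have $K^\sharp\in\cP^0$ and $h^{-1}R^\sharp\in\cP^1$. For all real $s$ and $s'$,
\begin{align*}
\|K^\flat u\|_{X_s}&\lesssim\theta^{-3/4}\|u\|_{\cH_{s'}},&
\|K^\sharp u\|_{X_s}&\lesssim\|u\|_{\cH_{s-1/2}},\\
\|R^\flat u\|_{X_s}&\lesssim h\theta^{-7/4}\|u\|_{\cH_{s'}},&
\|R^\sharp u\|_{X_s}&\lesssim h\|u\|_{\cH_{s+1/2}}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{low}, $\eta w$ and $\rho\eta w$ are $\cO_\theta(M(t))$. A factor $t$
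or a derivative $D_{x'}$ costs $\theta^{-1}$, and $hD_{x'}^2$ costs
$h\theta^{-2}\le1$. So \eqref{b}, with $\eta w$ in place of $w$, is
$\cO_\theta(\theta^{-1}M(t))$. Apply Lemma \ref{cv} for each $t$ and take the $L^2$
norm in $t$. This gives the bounds for $K^\flat$ and $R^\flat$.

By \eqref{freeze}, $(1-\eta)w\in\cP^0$. With this symbol in place of $w$, the first
line of \eqref{b} is in $\cP^1$ and the second is in $\cP^0$. Lemma \ref{high} now
gives the other two bounds.
\end{proof}

\begin{lemma}\label{corr}
There is a geometric matrix $m_2$, homogeneous of degree zero and with
$\nu^\top m_2=0$, such that
$$\Big|(R^\sharp u,K^\sharp v)
+ih\int_\Gamma\big\langle\mu_0^{-1}\Op(m_2+m_q)u,v\big\rangle\Big|
\lesssim h\|u\|_{\cH_{-1}}\|v\|_{\cH_0}.$$
\end{lemma}

\begin{proof}
We have $(R^\sharp u,K^\sharp v)=h\int_\Gamma\langle Zu,v\rangle$, where
$$Z=h^{-1}\int_0^\infty(JK^\sharp)^\top R^\sharp\,dt\in\Psi^0$$
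by Lemma \ref{high}. We must find the symbol of $Z$ modulo $S_{0,1}^{-1}$. As
explained after \eqref{freeze}, we may take $\xi'$ large, set $x_1=0$ in the
coefficients, and use
$$\rho=i|\beta|,\qquad a=\Pi+i\nu\omega^\top,\qquad w=e^{-t|\beta|}a.$$
The symbol of $(JK^\sharp)^\top$ is then $e^{-t|\beta|}(\Pi-i\omega\nu^\top)$. In
\eqref{b}, the term with $n-n_0$ and the second line are of lower order. Thus the
symbol of $h^{-1}R^\sharp$ is the sum over the charts of
$$\mu_0^{-1}\chi\big(t\,\partial_{x_1}r
+\langle\nabla_{\xi'}r_0,D_{x'}\rangle+\sigma\big)w.$$
The first two terms in the bracket are geometric, and so is the contribution of
$Q_0$ to $\sigma$. On ${\rm supp}\,\chi$, the operator $-[\Delta,\widetilde W]$
contributes $2i\rho\nu\kappa^\top$, and $Q$ contributes its first order part with
$i(\rho\nu+\beta)$ in place of $\nabla$. Since $(\rho\nu+\beta)^\top a=0$, we get
for $y\in\mathbb{C}^3$, up to geometric terms,
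\begin{equation}\label{sigma}
\sigma ay=i\langle p,ay\rangle(\rho\nu-\beta)
-iq\times\big((\rho\nu+\beta)\times ay\big).
\end{equation}
The matrix $\Pi-i\omega\nu^\top$ annihilates $\rho\nu-\beta=|\beta|(i\nu-\omega)$,
so $p$ drops out. For the other term we compute in the positively oriented
orthonormal frame $(\nu,\omega,\tau)$:
\begin{gather*}
(\rho\nu+\beta)\times ay=|\beta|\langle\tau,y\rangle(\nu-i\omega),\\
q\times(\nu-i\omega)=\langle q,\tau\rangle(\omega+i\nu)
-\langle q,\omega+i\nu\rangle\tau.
\end{gather*}
Hence $\Pi-i\omega\nu^\top$ maps the right-hand side of \eqref{sigma} to
$-2i|\beta|m_qy$. As $\int_0^\infty e^{-2t|\beta|}dt=(2|\beta|)^{-1}$, the symbol
of $Z$ is $-i\mu_0^{-1}(m_2+m_q)$, where $m_2$ comes from the geometric terms.
These are homogeneous of degree one under $(t,\xi')\mapsto(t/s,s\xi')$, so $m_2$ is
homogeneous of degree zero. Finally, $\nu^\top m_2=0$ because of the left factor
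$\Pi-i\omega\nu^\top$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By density we may assume that $f$ is smooth. Let $u=\nu\times f$ and let $v$ be a
smooth tangent field. By \eqref{G} and Lemma \ref{sizes},
$$|(Ru,GRv)|\lesssim\theta^{-1}\|Ru\|_{X_{-3/2}}\|Rv\|_{X_{-1/2}}
\lesssim h^2\theta^{-9/2}\|u\|_{\cH_{-1}}\|v\|_{\cH_0},$$
and $h^2\theta^{-9/2}\le h\theta^{-5/2}$. By the same lemma,
\begin{align*}
|(Ru,Kv)-(R^\sharp u,K^\sharp v)|
&\lesssim\|Ru\|_{X_{-3/2}}\|K^\flat v\|_{X_{3/2}}
+\|R^\flat u\|_{X_{-1/2}}\|K^\sharp v\|_{X_{1/2}}\\
&\lesssim h\theta^{-5/2}\|u\|_{\cH_{-1}}\|v\|_{\cH_0}.
\end{align*}
Insert these bounds and Lemma \ref{corr} in \eqref{kato}, and take the supremum
over $v$. We obtain
$$\big\|iz\cN(\lambda)f-TKu-ih\mu_0^{-1}\Op(m_2+m_q)u\big\|_{\cH_0}
\lesssim h\theta^{-5/2}\|u\|_{\cH_{-1}},$$
since the three fields on the left are tangent. Together with Lemma \ref{bdry} and
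the bound $\|u\|_{\cH_{-1}}\lesssim\|f\|_{\cH_{-1}}$, this gives \eqref{est} and
\eqref{mtilde} with $m_\Gamma=m_1+m_2$.
\end{proof}

Corollary \ref{cor} follows from \eqref{est} and Lemma \ref{cv}, because
$\eta m=\cO_\theta(\theta^{-1/2})$, $(1-\eta)m+h\widetilde m\in S^1_{0,1}$ and
$h\theta^{-5/2}\le\theta^{-1/2}$.

\section{Dependence on the permeability}

\begin{proof}[Proof of Proposition \ref{sharp}]
Condition \eqref{sameq} is sufficient by \eqref{mtilde}. Conversely, suppose that
both pairs satisfy \eqref{est} with some common product $\mu_0\widetilde m$, and
put $q_j=\nabla\log\mu_j$. Fix $\lambda$ and compare each of the two estimates with
the one given by Theorem \ref{main}. After multiplying by the respective $\mu_0$
and subtracting, we find that $\Op(m_{q_1}-m_{q_2})\Pi$ is bounded from $\cH_{-1}$
to $\cH_0$, and hence compact on $\cH_0$. For fixed $h$ it is a classical
pseudodifferential operator of order zero, so its principal symbol $m_{q_1-q_2}$
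vanishes. By \eqref{mtilde}, the real vector $q_1-q_2$ is then orthogonal to
$\tau$, $\omega$ and $\nu$.
\end{proof}

We end with an example that can be checked without the preceding sections. Let
$s=|x|$, $\Omega=\{1<s<2\}$, and
$$(\varepsilon_1,\mu_1)=(1,1),\qquad(\varepsilon_2,\mu_2)=(s^2,s^{-2}).$$
Let $Y$ be a spherical harmonic of degree $\ell\ge1$, extended to be homogeneous of
degree zero, and let $V=x\times\nabla Y$. For $E=s^{-1}y(s)V$ we have
$$\nabla\times E=-y'\nabla Y-\ell(\ell+1)s^{-2}yY\nabla s.$$
Take $f=\nu\times V$ on $\{s=1\}$ and $f=0$ on $\{s=2\}$. For either pair,
\eqref{maxwell} reduces to
$$-\mu(\mu^{-1}y')'+\ell(\ell+1)s^{-2}y=\lambda^2y,\qquad y(1)=1,\quad y(2)=0,$$
and $\cN(\lambda)f=(i\lambda)^{-1}y'(1)\,\nu\times f$ on $\{s=1\}$. Since
$s^{-2}(s^2y')'=s^{-1}(sy)''$, the two solutions are related by $y_2=y_1/s$. Thus
$y_2'(1)=y_1'(1)-1$, and for every $\ell$
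\begin{equation}\label{shell}
\cN_2(\lambda)f-\cN_1(\lambda)f=i\lambda^{-1}\nu\times f\qquad\mbox{on }\{s=1\}.
\end{equation}
On this sphere the two pairs have the same $\mu_0$ and the same $m$. If they also
had the same $\mu_0\widetilde m$, then for fixed $\lambda$ the relations
\eqref{est} and \eqref{shell} would give $\|V\|_{L^2}\le C\|V\|_{H^{-1}}$ on the
unit sphere, with $C$ independent of $\ell$. This is impossible, because the
components of $V$ are spherical harmonics of degree $\ell$. On the other hand,
\eqref{shell} agrees with \eqref{mtilde}: for the second pair we have $q=-2\nu$ on
$\{s=1\}$, so that $hz^{-1}m_q=i\lambda^{-1}\tau\tau^\top$.

\end{document}
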